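\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,mathtools,a4wide,enumitem,hyperref}
\setlist[enumerate,1]{label=\textup{(\arabic*)}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand*{\C}{\mathbb C}
\newcommand*{\Cst}{\mathrm C^*}
\newcommand*{\Cred}{\mathrm C^*_{\mathrm r}}
\newcommand*{\Cont}{\mathrm C}
\newcommand*{\Her}{\mathbb H}
\newcommand*{\Bound}{\mathbb B}
\newcommand*{\Mult}{\mathcal M}
\newcommand*{\Hil}{\mathcal H}
\newcommand*{\B}{\mathcal B}
\newcommand*{\eps}{\varepsilon}
\newcommand*{\defeq}{\coloneqq}
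\DeclareMathOperator{\Real}{Re}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}

\begin{document}
\title[Regular C*-irreducible inclusions via pure states]
{Regular $\Cst$-irreducible inclusions,\\ pure states and aperiodicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Kwa\'sniewski and Meyer that
characterises regular $\Cst$-irreducible inclusions. It covers all
fifteen of their conditions, with no extra hypotheses, and needs only
textbook results. The main step is a one-page proof that outer Hilbert
bimodules over simple $\Cst$-algebras are aperiodic. This contains
Kishimoto's theorem on outer automorphisms, and it uses no Connes
spectrum, no derivations and no Morita globalisation. The Galois
correspondence for intermediate $\Cst$-algebras follows from the same
lemmas.
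\end{abstract}
\subjclass[2020]{46L55, 46L05, 46L30}
\maketitle

\section{Introduction}

An outer action of a discrete group on a simple $\Cst$-algebra has a
simple reduced crossed product, by a theorem of Kishimoto~\cite{Kis}.
Every $\Cst$-algebra between the coefficient algebra and the crossed
product is simple as well, a property that R\o rdam~\cite{Ror23} named
\emph{$\Cst$-irreducibility}. Kwa\'sniewski and Meyer~\cite{KM} have
shown that this construction accounts for all regular
$\Cst$-irreducible inclusions, once Fell bundles are allowed in place
of actions. Our purpose is to give an elementary proof of their main
result. We keep their numbering of the conditions, and we recall the
terminology in Sections \ref{sec:general}--\ref{sec:regular}.

\begin{thmx}[Characterisation theorem, {\cite[Theorem~A]{KM}}]
\label{thm:main}
For a regular $\Cst$-inclusion $A\subseteq B$ with $A$ simple, the
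following twelve statements are equivalent:
\begin{enumerate}
\item\label{c1} the inclusion is $\Cst$-irreducible;
\item\label{c2} $A$ detects ideals in each intermediate $\Cst$-algebra;
\item\label{c3} $A$ supports each intermediate $\Cst$-algebra;
\item\label{c4} the inclusion is aperiodic, and its unique
  pseudo-expectation is almost faithful;
\item\label{c5} the inclusion is aperiodic, and $B$ is simple;
\item\label{c6} the inclusion is irreducible, and $B$ is simple;
\item\label{c7} the inclusion is irreducible, and some
  pseudo-expectation is almost faithful;
\item\label{c8} exactly one faithful conditional expectation $B\to A$
  exists;
\item\label{c9} some conditional expectation $B\to A$ is faithful and
  outer;
\item\label{c10} some conditional expectation $B\to A$ is faithful and
  pinching;
\item\label{c11} $A$ is a noncommutative Cartan subalgebra of $B$;
\item\label{c12} there are an outer, saturated Fell bundle $\B$ over a
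  discrete group, with unit fibre $A$, and an isomorphism
  $B\cong\Cred(\B)$ that fixes $A$ pointwise.
\end{enumerate}
The inclusion determines the group and the bundle in~\ref{c12} up to
isomorphism. Consider also:
\begin{enumerate}[resume]
\item\label{c13} statement~\ref{c12} with ``topologically free'' in
  place of ``outer'';
\item\label{c14} the almost extension property holds, and $B$ is simple;
\item\label{c15} the almost extension property holds, and the unique
  pseudo-expectation is almost faithful.
\end{enumerate}
Then \ref{c15}$\Leftrightarrow$\ref{c14}$\Rightarrow$\ref{c13}$\Rightarrow$\ref{c12}.
Statements \ref{c1}--\ref{c13} are equivalent for separable $A$, and
all fifteen are equivalent for separable $B$.
\end{thmx}

The deep ingredient is that an outer Hilbert bimodule over a simple
$\Cst$-algebra is aperiodic. In~\cite{KM} this is quoted
from~\cite{KM18}, where a Morita globalisation reduces it to
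automorphisms. The case of automorphisms rests on the work of
Kishimoto~\cite{Kis} and Olesen~\cite{Ole} on the Connes spectrum, and
so on Sakai's theorem that derivations of simple $\Cst$-algebras are
inner. The other implications in~\cite{KM} draw on the theories of
noncommutative Cartan subalgebras~\cite{KM20}, essential crossed
products~\cite{KM21} and aperiodic inclusions~\cite{KM22}.

There are other approaches to special cases. Cameron and
Smith~\cite{CS} treat twisted crossed products of unital algebras by
averaging in the bidual, using Sakai's theorem and direct integrals.
Bakshi, Silambarasan and Pal~\cite{BSP} obtain a twisted crossed
product decomposition for irreducible unital inclusions of simple
algebras that are generated by unitary normalisers, assuming that a
faithful conditional expectation is given.

We use none of these results. Theorem~\ref{thm:outer} proves the deep
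ingredient directly, as follows. A bimodule $M$ that is not aperiodic
can be represented on the space $\Hil$ of an irreducible representation
of $A$. By convexity of the numerical range, it then contains an
element $x$ whose real part dominates a nonzero positive element of
$A$. Up to here we follow the idea of Kishimoto's argument. Now a
completely positive contraction on $\Bound(\Hil)$ that fixes $A$ acts
on $M$ as a scalar. Its iterates preserve the lower bound for
$\Real x$, so the scalar is~$1$. Hence all extensions of a vector state
of $A$ agree on $x$. This makes a multiple of $x$ close to~$1$ on a
hereditary subalgebra, and then simplicity forces $M=A$. The iteration
argument, which replaces the spectral theory, appears to be new. The
remaining steps are short versions of known arguments, and we credit
them where they occur.

The same lemmas give the second theorem of~\cite{KM}, whose proof there
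uses the Kennedy--Ursu version~\cite{KU} of Magajna's separation
theorem.

\begin{thmx}[Galois correspondence, {\cite[Theorem~B]{KM}}]
\label{thm:Galois}
Suppose that the Fell bundle $\B$ over the discrete group $G$ is outer
and saturated, and that its unit fibre $A$ is simple. Then each
$\Cst$-algebra between $A$ and $\Cred(\B)$ equals $\Cred(\B|_H)$ for
exactly one subgroup $H\subseteq G$.
\end{thmx}

Section~\ref{sec:general} contains definitions and three lemmas about
states. Section~\ref{sec:outer} treats a single bimodule.
Theorems \ref{thm:main} and~\ref{thm:Galois} are proved in Sections
\ref{sec:regular} and~\ref{sec:Galois}.

\section{General C*-inclusions and states on hereditary subalgebras}
\label{sec:general}

Ideals are closed, simple algebras are nonzero, and a product of sets
means the closed linear span of the products. We write $\widetilde A$
for $A$ if $A$ is unital and for its unitisation otherwise. Let
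$\Her(A)$ be the set of nonzero hereditary $\Cst$-subalgebras of $A$,
and $A_1^+$ the set of positive elements of norm one. A \emph{ccp map}
is a completely positive contraction. Inner products are linear in the
second variable.

We use the following standard facts.
\begin{enumerate}[label=\textup{(F\arabic*)}]
\item\label{F:pure} If $A$ acts irreducibly on $\Hil$, $D\in\Her(A)$
  and $\xi\in D\Hil$ is a unit vector, then $D$ acts irreducibly on
  $D\Hil$, so Kadison's transitivity theorem gives $e\in D_1^+$ with
  $e\xi=\xi$. A pure state $\varphi$ has kernel $L+L^*$, where
  $L=\{a:\varphi(a^*a)=0\}$. See \cite[2.7.5, 3.13.6, 4.1.5]{Ped}.
\item\label{F:ccp} A ccp map $\Psi$ satisfies
  $[\Psi(x_i)^*\Psi(x_j)]\le[\Psi(x_i^*x_j)]$ as matrices. It is a
  bimodule map over any $\Cst$-subalgebra on which it is
  multiplicative \cite[Chapter~3]{Pau}.
\item\label{F:TH} The numerical range
  $\{\langle\xi,T\xi\rangle:\norm\xi=1\}$ of a bounded operator $T$ is
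  convex (the Toeplitz--Hausdorff theorem, see~\cite{Hal}).
\item\label{F:Rieffel} If $M$ is an $A$-$A$-equivalence bimodule and
  $A$ acts irreducibly on $\Hil$, then it acts irreducibly on
  $M\otimes_A\Hil$ \cite[Section~3.3]{RW}.
\item\label{F:Hamana} The injective envelope $I(A)$ is an injective
  $\Cst$-algebra that contains $\widetilde A$ as a unital subalgebra. A
  unital ccp map on $I(A)$ is completely isometric if its restriction
  to $\widetilde A$ is. See \cite{Ham} or \cite[Chapter~15]{Pau}.
\item\label{F:Cuntz} If $x,y\ge0$ and $\norm{x-y}<\eps$, then
  $(x-\eps)_+\precsim y$ \cite[Proposition~2.2]{Ror92}. Here
  $a\precsim b$ means that $c_n^*bc_n\to a$ for some sequence $(c_n)$.
\end{enumerate}

\begin{definition}[see \cite{KM,NR,Ror23}]
A $\Cst$-inclusion $A\subseteq B$ is \emph{nondegenerate} if $AB=B$,
\emph{irreducible} if $A'\cap\Mult(B)=\C1$, and
\emph{$\Cst$-irreducible} if every \emph{intermediate} $\Cst$-algebra
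$A\subseteq C\subseteq B$ is simple. It is \emph{aperiodic} if
\[
  \inf\{\norm{aba-c}:a\in D_1^+,\ c\in A\}=0
  \qquad\text{for all }b\in B,\ D\in\Her(A).
\]
It has the \emph{almost extension property} if the pure states of $A$
with only one state extension to $B$ are weak$^*$ dense among all pure
states. The algebra $A$ \emph{detects ideals} in $B$ if it meets every
nonzero ideal nontrivially. It \emph{supports} $B$ if every nonzero
$b\in B^+$ satisfies $a\precsim b$ in $B$ for some nonzero $a\in A^+$.
\end{definition}

\begin{definition}[see \cite{KM,Osa,Ror23}]
A \emph{pseudo-expectation} is a ccp map $E\colon B\to I(A)$ that fixes
$A$ pointwise. One exists by injectivity. It is a \emph{conditional
expectation} if its range is $A$. It is \emph{faithful} if its kernel
contains no nonzero positive element, and \emph{almost faithful} if its
kernel contains no nonzero ideal of $B$. A conditional expectation $E$
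is \emph{outer} if each $x\in\ker E$ satisfies \emph{Kishimoto's
condition}
\begin{equation}\label{eq:Kish}
  \inf\{\norm{axa}:a\in D_1^+\}=0\qquad\text{for all }D\in\Her(A).
\end{equation}
It is \emph{pinching} if, given $b\in B^+$ and $\eps>0$, some
contraction $a\in A^+$ satisfies $\norm{a(b-E(b))a}<\eps$ and
$\norm{aE(b)a}\ge\norm{E(b)}-\eps$.
\end{definition}

For the rest of this section, $A\subseteq C$ is an arbitrary
$\Cst$-inclusion. For $D\in\Her(A)$, let $S_D(C)$ be the nonempty set
of states on $C$ whose restriction to $D$ has norm one. We also regard
them as states on $\widetilde C$. They satisfy
$\psi(x)=\lim\psi(u_\lambda xu_\lambda)$ for an approximate unit
$(u_\lambda)$ of $D$. Put
\[
  w_D(x)\defeq\sup\{\abs{\psi(x)}:\psi\in S_D(C)\},
  \qquad x\in\widetilde C.
\]
This seminorm is dominated by the norm, and $w_{D'}\le w_D$ if
$D'\subseteq D$. If $\omega$ is a state on $C$ and $y\in DA$, then
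$\omega(y^*\,\cdot\,y)$ is $\omega(y^*y)$ times an element of $S_D(C)$.
Since $\norm c\le2\sup_\omega\abs{\omega(c)}$ for $c\in C$, we get
\begin{equation}\label{eq:sum}
  \Bigl\lVert\sum_i y_i^*xy_i\Bigr\rVert
  \le 2w_D(x)\Bigl\lVert\sum_i y_i^*y_i\Bigr\rVert
  \qquad\text{for }y_1,\dots,y_n\in DA.
\end{equation}

For $e\in A_1^+$ and $0<t<1$, let $D(e,t)\in\Her(A)$ be generated by
$(e-t)_+$. It is annihilated by $(e-t)_-$, so
\begin{equation}\label{eq:cut}
  d^*ed\ge t\,d^*d\quad\text{for }d\in D(e,t),
  \qquad
  \psi(e)\ge t\quad\text{for }\psi\in S_{D(e,t)}(C).
\end{equation}
The element $\min(e/t,1)$ acts as a unit on $D(e,t)$. Thus, for each
$D\in\Her(A)$, some element of $D_1^+$ acts as a unit on some
$D'\in\Her(D)$. All states in $S_{D'}(C)$ take the value~$1$ on that
element.

\begin{definition}
An element $x\in C$ is \emph{negligible} if
$\inf\{w_{D'}(x):D'\in\Her(D)\}=0$ for all $D\in\Her(A)$.
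\end{definition}

By shrinking $D$ repeatedly, we can make $w_{D'}$ small on finitely
many negligible elements at once. So the negligible elements form a
closed linear subspace. They satisfy Kishimoto's condition
by~\eqref{eq:sum}.

\begin{lemma}\label{lem:compress}
Let $\psi$ be a state on $C$ that restricts to a state on $A$ with GNS
triple $(\pi,\Hil,\xi)$. Then $\pi$ extends to a ccp map
$\Psi\colon C\to\Bound(\Hil)$, unital if $C$ is unital, such that
\[
  \langle\xi,\Psi(x)\xi\rangle=\psi(x),\qquad
  \langle\pi(a)\xi,\Psi(x)\pi(a')\xi\rangle=\psi(a^*xa')
  \qquad(x\in C,\ a,a'\in A).
\]
\end{lemma}

\begin{proof}
Let $\xi$ be the cyclic vector in the GNS representation of $\psi$, and
compress this representation to $\Hil\defeq A\xi$. This subspace
contains $\xi$ because $\norm{\psi|_A}=1$.
\end{proof}

The next lemma is a form of the excision of pure states, see
\cite{And,AAP}.

\begin{lemma}\label{lem:local}
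Let $D\in\Her(A)$ and let $\varphi\in S_D(A)$ be pure. If a
weak$^*$-open set $U$ of functionals on $C$ contains all state
extensions of $\varphi$, then $S_{D'}(C)\subseteq U$ for some
$D'\in\Her(D)$.
\end{lemma}

\begin{proof}
The convex set $P\defeq\{e\in D_1^+:\varphi(e)=1\}$ is nonempty
by~\ref{F:pure}. Let $Q$ be the compact set of positive functionals on
$C$ of norm at most one. Suppose that $\psi\in Q$ equals~$1$ on $P$,
and fix $e\in P$. By the Cauchy--Schwarz inequality, $\psi$ and
$\varphi$ are invariant under $x\mapsto exe$. If $y\in A$ is a
contraction with $\varphi(y^*y)=0$, then $e(1-y^*y)e\in P$, and so
$\psi(y^*y)=0$. Hence $\psi$ vanishes on $\ker\varphi$ by~\ref{F:pure}.
As $\psi(e)=\varphi(e)$, it extends $\varphi$ and belongs to $U$.

Thus the open sets $\{\psi\in Q:\psi(e)<1\}$ for $e\in P$ cover the
compact set $Q\setminus U$. Averaging the elements of $P$ in a finite
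subcover, we find $e\in P$ and $0<t<1$ with $\psi(e)<t$ for all
$\psi\in Q\setminus U$. By~\eqref{eq:cut}, we may take $D'=D(e,t)$.
\end{proof}

For simple $A$, an approximation on one hereditary subalgebra spreads
to all of $A$. Sums like those in the following proof also drive the
averaging arguments in \cite{Ell,CS}.

\begin{lemma}\label{lem:spread}
Let $A$ be simple and let $X\subseteq C$ be a closed $A$-subbimodule
such that
\[
  \inf\{w_D(x-1):x\in X,\ D\in\Her(A)\}=0.
\]
Then $A\subseteq X$.
\end{lemma}

\begin{proof}
Given $\eps>0$, choose $x\in X$ and $D$ with $w_D(x-1)\le\eps$. Let
$\Sigma$ be the set of finite sums $a=\sum y_i^*y_i$ with $y_i\in DA$.
By~\eqref{eq:sum}, such a sum is within $2\eps\norm a$ of
$\sum y_i^*xy_i\in X$. So it is enough to check that $\Sigma$ is dense
in $A^+$. The finite sums $s=\sum a_iy_i$ with $a_i\in A$ and
$y_i\in DA$ are dense in $A$ by simplicity, and
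$s^*s\le v\defeq\norm{\sum a_ia_i^*}\sum y_i^*y_i\in\Sigma$. With
$r\defeq(v+1/k)^{-1/2}\abs s\in A$ we have $r^*vr\in\Sigma$ and
\[
  \norm{s^*s-r^*vr}=\tfrac1k\norm{r^*r}=\tfrac1k\norm{rr^*}\le\tfrac1k.
  \qedhere
\]
\end{proof}

\section{Outer bimodules over simple C*-algebras}
\label{sec:outer}

\begin{definition}[see \cite{Ex11,KM}]
A \emph{slice} for $A\subseteq B$ is a closed $A$-subbimodule
$M\subseteq B$ with $M^*M\subseteq A$ and $MM^*\subseteq A$. It is
\emph{outer} if it is not isomorphic to $A$ as a Hilbert bimodule, that
is, if there is no bijective bimodule map $\rho\colon M\to A$ with
$\rho(m)^*\rho(n)=m^*n$ for all $m,n\in M$.
\end{definition}

Such a map $\rho$ would preserve the left inner product as well,
because $\rho(m)\rho(n)^*\rho(k)=\rho(mn^*k)=mn^*\rho(k)$. Every slice
satisfies $AM=M=MA$. If $A$ is simple and $M\ne0$, then $M^*M=A=MM^*$,
so $M$ is an equivalence bimodule.

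\begin{theorem}[compare {\cite[Lemma~1.1]{Kis}}, {\cite[Theorem~8.1]{KM18}}]
\label{thm:outer}
Let $A\subseteq B$ be a $\Cst$-inclusion with $A$ simple. Then every
element of an outer slice is negligible.
\end{theorem}

\begin{proof}
Let $M$ be a slice with an element $m$ that is not negligible. We will
show that $M\cong A$. Choose $D\in\Her(A)$ and $\eps>0$ with
$w_{D'}(m)>\eps$ for all $D'\in\Her(D)$. Identify $A$ with its image in
an irreducible representation on $\Hil$. Each unit vector $\xi\in\Hil$
is cyclic and defines a pure state $\varphi_\xi$ on $A$. Let
$\mathcal E$ be the set of ccp maps $B\to\Bound(\Hil)$ that fix $A$
pointwise.

If $\xi\in D\Hil$ is a unit vector, then by Lemma~\ref{lem:local} the
set $\{\psi:\abs{\psi(m)}<\eps\}$ cannot contain all state extensions
of $\varphi_\xi$ to $B$. So Lemma~\ref{lem:compress} shows:
\begin{equation}\label{eq:large}
  \text{for each unit vector $\xi\in D\Hil$ there is $\Psi\in\mathcal E$ with }
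  \abs{\langle\xi,\Psi(m)\xi\rangle}\ge\eps.
\end{equation}

\emph{Step 1: representing $M$ on $\Hil$.}
By~\ref{F:ccp}, each $\Psi\in\mathcal E$ defines a contraction
\[
  M\otimes_A\Hil\to\Hil,\qquad n\otimes\eta\mapsto\Psi(n)\eta,
\]
which intertwines the representations of $A$. Both representations are
irreducible by~\ref{F:Rieffel}, and one of these intertwiners is
nonzero by~\eqref{eq:large}. By Schur's lemma, they are all multiples
of one unitary intertwiner $V$. Put $\rho(n)\eta\defeq V(n\otimes\eta)$.
Then $\rho\colon M\to\Bound(\Hil)$ is a bimodule map with
$\rho(n)^*\rho(n')=n^*n'$. In particular, its range is closed. Moreover,
\begin{equation}\label{eq:Schur}
  \Psi|_M\in\{z\rho:\abs z\le1\}\qquad\text{for all }\Psi\in\mathcal E.
\end{equation}

\emph{Step 2: a lower bound.}
By \eqref{eq:large} and~\eqref{eq:Schur}, the numerical range of the
compression of $\rho(m)$ to $D\Hil$ misses the open disc of radius
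$\eps$ about~$0$. It is convex by~\ref{F:TH}. After multiplying $m$ by
a scalar of modulus one, we may therefore assume that it lies in the
half-plane $\Real z\ge\eps$. Pick $d\in D_1^+$. Then
$x\defeq d\rho(m)d\in\rho(M)$ satisfies
\begin{equation}\label{eq:half}
  \Real x\ge\eps d^2.
\end{equation}

\emph{Step 3: every ccp map $\Phi\colon\Bound(\Hil)\to\Bound(\Hil)$
that fixes $A$ pointwise fixes $x$.}
Take $\Psi\in\mathcal E$ with $\Psi|_M\ne0$. Applying~\eqref{eq:Schur}
to $\Psi$ and to $\Phi\circ\Psi$, we see that $\Phi\circ\rho=z\rho$ for
some $z\in\C$. Here $\abs z\le1$ because $\Phi$ is contractive. Apply
the positive map $\frac1k\sum_{j=0}^{k-1}\Phi^j$ to~\eqref{eq:half} to
get
\[
  \Real\Bigl(\frac{1+z+\dots+z^{k-1}}{k}\,x\Bigr)\ge\eps d^2
  \qquad\text{for all }k\ge1.
\]
If $z\ne1$, the left-hand side tends to~$0$, which contradicts $d\ne0$.
Hence $z=1$.

\emph{Step 4: $\rho(M)=A$.}
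By~\eqref{eq:half}, there is a unit vector $\xi\in\Hil$ with
$c\defeq\langle\xi,x\xi\rangle\ne0$. We apply the three lemmas of
Section~\ref{sec:general} to the inclusion $A\subseteq\Bound(\Hil)$. By
Lemma~\ref{lem:compress}, every state extension of $\varphi_\xi$ has
the form $\langle\xi,\Phi(\cdot)\xi\rangle$ with $\Phi$ as in Step~3.
So it vanishes on $x/c-1$. Lemma~\ref{lem:local} gives
$\inf_{D'\in\Her(A)}w_{D'}(x/c-1)=0$, and Lemma~\ref{lem:spread} gives
$A\subseteq\rho(M)$. Then also
$\rho(M)=A^*\rho(M)\subseteq\rho(M)^*\rho(M)\subseteq A$. Thus $M$ is
not outer.
\end{proof}

\begin{remark}
For an outer automorphism $\alpha$ of a simple algebra $A$, apply the
theorem to the degree-one fibre of $A\rtimes_\alpha\mathbb Z$. This
gives Kishimoto's result that
$\inf\{\norm{ab\alpha(a)}:a\in D_1^+\}=0$ for $b\in A$ and
$D\in\Her(A)$. The use of completely positive extensions as a source of
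intertwiners in Step~1 is in the spirit of Archbold and
Spielberg~\cite{AS}.
\end{remark}

\section{Regular irreducible inclusions and Fell bundles}
\label{sec:regular}

\begin{definition}[see \cite{Ex11,KM}]
A nondegenerate inclusion $A\subseteq B$ is \emph{regular} if $B$ is
generated by its \emph{normalisers}, the elements $n$ with
$nAn^*\subseteq A$ and $n^*An\subseteq A$. We call $A$ a
\emph{noncommutative Cartan subalgebra} if, in addition, there is an
almost faithful conditional expectation, and all $A$-bimodule maps from
ideals of $A$ to $B$ take values in $A$.
\end{definition}

Let $\B=(B_g)_{g\in G}$ be a Fell bundle over a discrete group, with
$B_1=A$. The algebra $\Cred(\B)$ is generated by the left
multiplication operators on the Hilbert $A$-module $\bigoplus_gB_g$. It
has a faithful conditional expectation onto $A$ that kills the other
fibres~\cite{Ex97}. The bundle is \emph{saturated} if $B_gB_h=B_{gh}$
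for all $g,h$, and \emph{outer} if $B_g$ is outer for all $g\ne1$. It is
\emph{topologically free} if, for each $g\ne1$, the set of
$[\pi]\in\widehat A$ with $B_g\otimes_A\pi\cong\pi$ has empty interior.
When $A$ is simple, $\widehat A$ has no nontrivial open subsets. Then
topological freeness just says that for each $g\ne1$ there is an
irreducible $\pi$ with $B_g\otimes_A\pi\not\cong\pi$.

We first collect the easy criteria for irreducibility; compare
\cite[Remark~3.8]{Ror23}, \cite{Ex11} and~\cite{Zar}.

\begin{lemma}\label{lem:irreducible}
Let $A\subseteq B$ be nondegenerate with $A$ simple. The inclusion is
irreducible if and only if every $A$-bimodule map $A\to B$ takes values
in $A$. It is irreducible in each of the following cases:
\begin{enumerate}[label=\textup{(\alph*)}]
\item it is $\Cst$-irreducible;
\item some state on $A$ has only one state extension to $B$;
\item it is aperiodic;
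\item it has exactly one faithful conditional expectation.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $T\colon A\to B$ be a bimodule map. By Cohen factorisation, each
element of $B$ has the forms $ab$ and $b'a'$ with $a,a'\in A$ and
$b,b'\in B$. The identity $b'a'\cdot T(a)b=b'T(a')\cdot ab$ shows that
$ab\mapsto T(a)b$ and $b'a'\mapsto b'T(a')$ are well defined and form a
double centraliser. So the bimodule maps $A\to B$ are exactly the maps
$a\mapsto ha$ with $h\in A'\cap\Mult(B)$. In particular, the bimodule
maps $A\to A$ are scalar, since $\Mult(A)$ has trivial centre. This
proves the first claim.

Now suppose that the inclusion is not irreducible. Then there is a
self-adjoint $h\in A'\cap\Mult(B)$ whose spectrum $Y$ contains two
points $s\ne t$. Consider the $^*$-homomorphism
\[
  \Cont(Y,A)=\Cont(Y)\otimes A\to B,\qquad f\otimes a\mapsto f(h)a.
\]
As $A$ is simple, its kernel is $\Cont_0(Y_0,A)$ for an open set
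$Y_0\subseteq Y$, and $Y_0=\emptyset$ by nondegeneracy. So $\Cont(Y,A)$
is an intermediate algebra, containing $A$ as the constant functions.
It is not simple, so (a) fails. Evaluation at $s$ and at $t$ gives two
different extensions of any state on $A$. These extend further to $B$,
so (b) fails. Let $e\in A_1^+$ act as a unit on $D\in\Her(A)$. For
$a\in D_1^+$ and $c\in A$ we have
\[
  \norm{a(he)a-c}\ge\max\{\norm{sa^2-c},\norm{ta^2-c}\}\ge\abs{s-t}/2,
\]
so (c) fails.

Finally, let $E$ be a faithful conditional expectation. Choose nonzero
positive $k,l\in\Cst(1,h)$ with $kl=0$. The bimodule map
$a\mapsto E(kak)$ on $A$ is multiplication by some $\lambda>0$. The
completely positive map $E'\defeq\lambda^{-1}E(k\,\cdot\,k)$ fixes $A$,
which contains an approximate unit of $B$. So $E'$ is a conditional
expectation. It kills $lA$ and hence differs from $E$. Then $(E+E')/2$
is a second faithful conditional expectation, so (d) fails.
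\end{proof}

For the rest of this section, $A\subseteq B$ is regular and $A$ is
simple. The nonzero slices then form a group $G$ under multiplication,
with unit $A$ and inverse $M\mapsto M^*$. Writing $B_g$ for the slice
$g$, we get a saturated Fell bundle $\B=(B_g)_{g\in G}$. Each
normaliser $n$ lies in the slice $AnA$, so $\sum_gB_g$ is dense in $B$.
A nonzero closed subbimodule $X\subseteq B_g$ is a slice, and
$B_g=B_gX^*X\subseteq AX=X$. Hence
\begin{equation}\label{eq:cyclic}
  B_g=AmA\qquad\text{for every nonzero }m\in B_g.
\end{equation}

Uniqueness of pseudo-expectations is known for all aperiodic inclusions
\cite[Theorem~3.6]{KM22}. Simplicity allows the short argument below.
The last part of the proof is Exel's argument for topologically graded
algebras~\cite{Ex97}.

\begin{proposition}\label{prop:expectation}
Suppose that $A\subseteq B$ is irreducible. Then $\B$ is outer, and
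there is exactly one pseudo-expectation $E$. It is a conditional
expectation, it kills $B_g$ for $g\ne1$, and its kernel consists of
negligible elements. In particular, $E$ is outer and the inclusion is
aperiodic. If $E$ is almost faithful, then it is faithful, and the
identity maps on the fibres extend to an isomorphism $B\cong\Cred(\B)$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:irreducible}, a slice isomorphic to $A$ is equal to
$A$. So $\B$ is outer. By Theorem~\ref{thm:outer}, the closed span $N$
of the $B_g$ with $g\ne1$ consists of negligible elements.

Let $E$ be any pseudo-expectation. Let $e\in A_1^+$ act as a unit on
$D\in\Her(A)$. Given a finite set $F\subseteq N$ and $\eps>0$, choose
$D'\in\Her(D)$ with $w_{D'}\le\eps$ on $F$, and choose
$\psi\in S_{D'}(I(A))$. Then $\psi(e)=1$, and
$\abs{\psi\circ E}\le\eps$ on $F$ because $\psi\circ E\in S_{D'}(B)$.
By compactness, there is a state $\psi$ on $I(A)$ with $\psi(e)=1$ and
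$\psi(E(N))=0$. Let $\Psi$ be the associated map from
Lemma~\ref{lem:compress}. It kills $E(N)$, since $E(N)$ is an
$A$-bimodule. Its restriction to $A$ is a nonzero representation, so it
is faithful on $A$ and on $\widetilde A$. By~\ref{F:Hamana}, $\Psi$ is
injective. Therefore $E(N)=0$. As $A+N$ is dense in $B$, this
determines $E$, and it shows that $E(b)\in A$ and $b-E(b)\in N$ for all
$b\in B$.

The set $L\defeq\{b\in B:E(b^*b)=0\}$ is a closed left ideal contained
in $\ker E$. For $m\in B_g$ and $b\in B$ we have $E(m^*bm)=m^*E(b)m$, as
one checks for $b$ in each fibre. So $L$ is also a right ideal. If $E$
is almost faithful, then $L=0$, and $E$ is faithful. In that case, $B$
acts faithfully on its completion for the inner product $E(x^*y)$. This
completion is $\bigoplus_gB_g$, and the image of $B$ is $\Cred(\B)$.
\end{proof}

The next lemma is needed only for \ref{c13}--\ref{c15}. Its first part
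is the usual construction of a pure state from nested hereditary
subalgebras; compare \cite{Kis,OP,KM22}.

\begin{lemma}\label{lem:states}
Suppose that $A\subseteq B$ is irreducible, with expectation $E$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item For each separable subspace $X\subseteq\ker E$ and each
  $D\in\Her(A)$, there is a pure state in $S_D(A)$ all of whose state
  extensions to $B$ vanish on $X$.
\item Let $g\ne1$ and let $\varphi$ be a pure state on $A$ with GNS
  representation $\pi$. If all state extensions of $\varphi$ vanish on
  $B_g$, then $B_g\otimes_A\pi\not\cong\pi$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $(x_n)_{n\ge1}$ be dense in $X$, with each term repeated
infinitely often. Starting from $D_0=D$, choose $D_n\in\Her(D_{n-1})$
and $e_n\in(D_{n-1})_1^+$ such that $e_n$ acts as a unit on $D_n$ and
$w_{D_n}(x_n)\le1/n$. The states in $S_{D_n}(A)$ equal~$1$ on
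$e_1,\dots,e_n$. So, within the compact convex set of positive
contractive functionals on $A$, those that equal~$1$ on every $e_n$
form a nonempty closed face. An extreme point of this face is a pure
state in $S_D(A)$. Each extension $\psi$ of it lies in $S_{D_n}(B)$ for
all $n$, because $\psi(e_{n+1})=1$. Thus $\abs{\psi(x_n)}\le1/n$ for
all $n$, and $\psi(X)=0$.

(b) Let $\zeta$ be the cyclic vector in the GNS representation of
$\varphi\circ E$. The subspaces $A\zeta$ and $B_g\zeta$ are orthogonal
and $A$-invariant, and they carry $\pi$ and $B_g\otimes_A\pi$. Suppose
that these representations are equivalent. Then some unit vector
$\eta\in B_g\zeta$ induces $\varphi$ on $A$, and so does
$(\zeta+z\eta)/\sqrt2$ whenever $\abs z=1$. By assumption,
$\langle\zeta+z\eta,m(\zeta+z\eta)\rangle=0$ for all such $z$ and all
$m\in B_g$. The coefficient of $\bar z$ gives
$\langle\eta,m\zeta\rangle=0$ for all $m\in B_g$, which contradicts
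$0\ne\eta\in B_g\zeta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:expectation} and Lemma~\ref{lem:irreducible},
\ref{c7} implies \ref{c8}, \ref{c9}, \ref{c11} and~\ref{c12}. It even
implies that there is only one conditional expectation. Conversely,
each of \ref{c8} and~\ref{c11} implies~\ref{c7} by
Lemma~\ref{lem:irreducible}. If \ref{c12} holds, then the kernel of the
canonical faithful expectation is a closed span of outer slices, and
Theorem~\ref{thm:outer} gives~\ref{c9}. So the first twelve statements
are equivalent once we prove
\begin{center}
\ref{c9} $\Rightarrow$ \ref{c10} $\Rightarrow$ \ref{c3} $\Rightarrow$
\ref{c2} $\Rightarrow$ \ref{c1} $\Rightarrow$ \ref{c6} $\Rightarrow$
\ref{c5} $\Rightarrow$ \ref{c4} $\Rightarrow$ \ref{c7}.
\end{center}

The first two implications use standard arguments, see \cite{Osa,RS}.
Let $E$ be a faithful conditional expectation and let $b\in B^+$ be
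nonzero. By scaling, we may assume that $\norm{E(b)}=1$. If $E$ is
outer and $0<\eps<1$, then some $a\in D(E(b),1-\eps)_1^+$ satisfies
$\norm{a(b-E(b))a}<\eps$. By~\eqref{eq:cut}, $\norm{aE(b)a}\ge1-\eps$.
So \ref{c9} implies~\ref{c10}. If $E$ is pinching, choose $a$ for
$\eps=1/3$. Then \ref{F:Cuntz} gives
\[
  0\ne(aE(b)a-\tfrac13)_+\precsim aba\precsim b
\]
in any intermediate algebra that contains $b$. So \ref{c10}
implies~\ref{c3}.

Since $a\precsim b$ puts $a$ in the ideal generated by $b$, \ref{c3}
implies~\ref{c2}. Under~\ref{c2}, a nonzero ideal in an intermediate
algebra $C$ contains the simple algebra $A$, and hence $AC=C$. This
is~\ref{c1}. Lemma~\ref{lem:irreducible} gives
\ref{c1}$\Rightarrow$\ref{c6}, and Proposition~\ref{prop:expectation}
gives \ref{c6}$\Rightarrow$\ref{c5}. By the same two results, an
aperiodic inclusion is irreducible and has a unique pseudo-expectation.
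If $B$ is simple, every pseudo-expectation is almost faithful. Hence
\ref{c5}$\Rightarrow$\ref{c4}$\Rightarrow$\ref{c7}.

Next we prove uniqueness. Let $(C_k)_{k\in K}$ be a bundle as
in~\ref{c12}, viewed inside $B$. Its fibres are nonzero slices. The map
$K\to G$, $k\mapsto C_k$, is a homomorphism by saturation and is
injective by outerness. If $g\in G$ were not in its range, then the
expectation of Proposition~\ref{prop:expectation} would kill every
$B_g^*C_k$, and hence $B_g^*B\supseteq A$. This is absurd. So
$(C_k)_{k\in K}$ is isomorphic to the bundle $\B$ of nonzero slices.

It remains to treat \ref{c13}--\ref{c15}. A bimodule isomorphic to $A$
fixes every point of $\widehat A$, so \ref{c13} implies~\ref{c12}. The
almost extension property implies irreducibility by
Lemma~\ref{lem:irreducible}, and so it makes the pseudo-expectation $E$
unique. Thus \ref{c14} and~\ref{c15} are the conjunctions of this
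property with \ref{c6} and~\ref{c7}, respectively. Hence they are
equivalent and imply $B\cong\Cred(\B)$. They also provide a pure state
$\varphi$ whose only extension is $\varphi\circ E$.
Lemma~\ref{lem:states}(b) applies to it for every $g\ne1$, which
proves~\ref{c13}.

Conversely, assume \ref{c1}--\ref{c12}. If $A$ is separable, then so is
each $B_g$ by~\eqref{eq:cyclic}. The two parts of
Lemma~\ref{lem:states}, with $X=B_g$ for $g\ne1$, then give~\ref{c13}.
Now let $B$ be separable, and let $U$ be a weak$^*$-open neighbourhood
of a pure state on $A$. Lemma~\ref{lem:local} with $C=D=A$ yields
$D'\in\Her(A)$ with $S_{D'}(A)\subseteq U$. Lemma~\ref{lem:states}(a),
applied to $\ker E$ and $D'$, yields a pure state $\varphi\in U$ whose
only extension is $\varphi\circ E$. This proves~\ref{c14}.
\end{proof}

\section{Intermediate C*-algebras and subgroups}
\label{sec:Galois}

We follow the outline of \cite{CS,KM}, with Lemma~\ref{lem:spread} in
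place of their averaging and separation results.

\begin{proof}[Proof of Theorem~\ref{thm:Galois}]
Let $E$ be the canonical expectation on $B\defeq\Cred(\B)$. Its kernel
consists of negligible elements by Theorem~\ref{thm:outer}. For a
subgroup $H$, let $B_H$ be the closed span of the $B_h$ with $h\in H$.
As $E$ is faithful, $B_H$ acts faithfully on $\bigoplus_{h\in H}B_h$,
which identifies it with $\Cred(\B|_H)$. Compression to this submodule
gives a contraction $E_H\colon B\to B_H$ that fixes the fibres over $H$
and kills the others. We have $E(B_g^*B_H)\ne0$ exactly when $g\in H$,
so $B_H$ determines $H$.

Let $C$ be an intermediate algebra. Then $H\defeq\{g:B_g\subseteq C\}$
is a subgroup, and $B_H\subseteq C$. We claim that $E(B_g^*C)\ne0$
implies $g\in H$. Put $X\defeq B_g^*C$. Since $E(X)$ is a nonzero
subbimodule of $A$, there is $x\in X$ with $e\defeq E(x)\in A_1^+$. For
$0<\eps<1$, choose $D\in\Her(D(e,1-\eps))$ with $w_D(x-e)\le\eps$.
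By~\eqref{eq:cut}, $w_D(x-1)\le2\eps$. Lemma~\ref{lem:spread} gives
$A\subseteq X$. Hence $B_g=B_gA\subseteq B_gB_g^*C=C$, as claimed.

Now let $c\in C$ and $y\defeq c-E_H(c)\in C$. Then $E(B_g^*y)=0$ for
$g\in H$ by the construction of $E_H$, and for $g\notin H$ by the
claim. So $E(y^*y)=0$, and $c=E_H(c)\in B_H$.
\end{proof}

\end{document}
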